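\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{Coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\coker}{\operatorname{coker}}
\title{Maps with finitely many critical points\\ from simply connected $5$--manifolds to the $2$--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The invariant $\varphi(M,N)$, studied by Andrica and Funar \cite{AF04}, is the least number of critical points of a smooth map from $M$ to $N$. When the fibers have dimension at most $3$, its finiteness forces $M$ to fiber over $N$, up to a homotopy sphere, except in six pairs of dimensions. In this article, we settle the exceptional pair $(5,2)$ for simply connected manifolds, by computing $\varphi(M,S^2)$ for every closed simply connected $5$--manifold $M$. We show that it is infinite exactly when $M$ is a rational homology sphere other than $S^5$. In the other cases, it is $0$ for the two $S^3$--bundles over $S^2$, it is $1$ for the remaining spin$^c$ manifolds, and it is $2$ for the manifolds which are not spin$^c$. The lower bounds hold with no assumption on the nature of the critical points.
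\end{abstract}

\section{Introduction}
All manifolds and maps in this article are smooth. A point of $M$ is critical for a map $M\to N$ if the differential is not onto at this point. For closed manifolds $M$ and $N$, of dimensions $m\geq n\geq 2$, let $\varphi(M,N)$ be the least number of critical points of such a map. This number vanishes when $M$ fibers over $N$, and it may be infinite. The problem of deciding when it is finite, and of computing it, was taken up by Andrica and Funar \cite{AF04,AF06}, after the local study of isolated critical points by Church and Timourian \cite{CT72}. They showed that, if $m-n\leq 3$ and $\varphi(M,N)$ is finite, then $M$ fibers over $N$ up to connected sum with a homotopy sphere, unless $(m,n)$ is one of the pairs
\[(2,2),\quad (4,2),\quad (4,3),\quad (5,2),\quad (6,3),\quad (8,5).\]

The case of surfaces was treated by Andrica, Funar and Kudryavtseva \cite{AFK09}, and the pairs $(4,3)$ and $(8,5)$ by Funar, Pintea and Zhang \cite{FPZ10} and Funar \cite{Fun11}. The pair $(4,2)$ contains the theory of achiral Lefschetz fibrations, see \cite{Fun23}. Funar and Pintea \cite{FP18} constructed manifolds with finite non-zero $\varphi$ for $m\geq 6$ and $2n\leq m$. For the pair $(5,2)$, it was not known, as far as we are aware, which simply connected manifolds have finite $\varphi$. We answer this question, and we find the value of $\varphi$ in every case.

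\begin{introthm}[Theorem \ref{thm_main}]
Let $M$ be a closed simply connected $5$--manifold.
\begin{itemize}
\item If $H_2(M)\simeq\Z$, then $\varphi(M,S^2)=0$.
\item If $H_2(M)$ is finite and non-trivial, then $\varphi(M,S^2)=\infty$.
\item In all other cases, $\varphi(M,S^2)=1$ if $M$ is spin$^c$, and $\varphi(M,S^2)=2$ if it is not.
\end{itemize}
\end{introthm}

Thus $S^5$ maps to $S^2$ with a single critical point, whereas every map from the Wu manifold $SU(3)/SO(3)$ to $S^2$ has infinitely many. After a connected sum with $S^2\times S^3$, two critical points always suffice. We do not settle the case of an arbitrary fundamental group, but our obstruction only needs this group to be perfect.

\begin{introthm}[Theorem \ref{thm_obstruction}]
Let $M$ be a closed connected $5$--manifold such that $H_1(M)=0$ and $H_2(M)$ is finite. If $\varphi(M,S^2)$ is finite, then $M$ is an integral homology sphere.
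\end{introthm}

Under these hypotheses, a map to $S^2$ lifts to $S^3$, and the lift determines an infinite cyclic cover of the regular fiber. The deck transformation is a product of monodromies, none of which moves anything from one end of the cover towards the other. This forces the cover to have the homology of a surface, which leaves no room for torsion in $H_2(M)$.

For the constructions, we follow the method of \cite{FP18,Fun23}: we embed pages of fibered links in a fixed fiber, so that the product of their monodromies is trivial. Two fibered links of $S^4$ and their sums are enough. The page of the first one is a punctured solid torus. The page of the second one is a punctured neighborhood of a Klein bottle, and it accounts for the manifolds which are not spin$^c$.

Here is the plan of the article. Section \ref{sec_background} recalls the classification of simply connected $5$--manifolds and gathers some facts on $3$--manifold bundles. In Section \ref{sec_singular}, we describe maps with finitely many critical points and prove the lower bounds. Section \ref{sec_combining} explains how to create, assemble and merge critical points. In Section \ref{sec_existence}, we construct the optimal maps and prove Theorem \ref{thm_main}. Section \ref{sec_more} deals with other target surfaces and other fundamental groups.

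Our conventions are the following. Homology has integer coefficients unless otherwise stated. We regard the Stiefel--Whitney class $w_2$ as a homomorphism $H_2\to\Z/2$. We denote by $F_r$ the connected sum of $r$ copies of $S^1\times S^2$. Corners are smoothed when needed.

\section{Background}\label{sec_background}
\subsection{Simply connected $5$--manifolds}
\begin{Theorem}[Smale \cite{Sma62}, Barden \cite{Bar65}]\label{thm_barden}
Two closed simply connected $5$--manifolds are diffeomorphic if and only if there is an isomorphism between their second homology groups which preserves $w_2$. The spin ones realize exactly the groups $\Z^b\oplus T\oplus T$, with $T$ finite. Every closed simply connected $5$--manifold is the connected sum of a spin one with a manifold $X_j$, $j\in\{-1,0,1,\dots,\infty\}$. Here $X_0=S^5$, the other $X_j$ are not spin, and
\[H_2(X_{-1})=\Z/2,\qquad H_2(X_j)=(\Z/2^j)^2\ \text{ for } 0<j<\infty,\qquad H_2(X_\infty)=\Z.\]
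\end{Theorem}

\begin{Remark}\label{rmk_barden}
The manifold $X_\infty$ is the non-trivial $S^3$--bundle over $S^2$. A closed simply connected $5$--manifold $M$ is spin$^c$ if and only if $w_2$ vanishes on the torsion of $H_2(M)$, that is, if and only if $j\in\{0,\infty\}$. Suppose that $H_2(M)$ is infinite. Then $M=Q\,\#\,M_0$, with $M_0$ spin, where $Q$ is an $S^3$--bundle over $S^2$ if $M$ is spin$^c$, and $Q=X_j\,\#\,(S^2\times S^3)$ with $j\neq0,\infty$ otherwise.

For $j\neq 0,\infty$, the manifold $X_j\,\#\,(S^2\times S^3)$ is characterized by its homology and by the fact that $w_2$ is non-zero on the torsion. If $j=-1$, the second condition follows from the first.
\end{Remark}

\subsection{Diffeomorphisms of $F_r$}
The twist about an embedded $2$--sphere $S$ in a $3$--manifold is the diffeomorphism supported in $S\times[0,1]$ given by the generator of $\pi_1(SO(3))$.

\begin{Theorem}[Laudenbach \cite{Lau74}, see also \cite{BBP23}]\label{thm_laudenbach}
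The group of isotopy classes of orientation-preserving diffeomorphisms of $F_r$ surjects onto $\mathrm{Out}(\pi_1(F_r))$. Given a spin structure $\mathfrak s$, the map $\phi\mapsto\phi^*\mathfrak s-\mathfrak s$ is an isomorphism from the kernel to $H^1(F_r;\Z/2)$. It sends the twist about a sphere $S$ to the class dual to $S$.
\end{Theorem}

\subsection{Bundles over the $2$--sphere}
Let $F$ be a closed connected oriented $3$--manifold, and let $V$ be a compact oriented $5$--manifold whose boundary is identified with $F\times S^1$. Define $\Theta:H_1(F)\to H_2(V)$ by $\Theta(a)=[a\times S^1]$. For $M=V\cup(F\times D^2)$, the exact sequence of the pair $(M,V)$ reads
\begin{equation}\label{eq_wang}
H_1(F)\xrightarrow{\ \Theta\ }H_2(V)\longrightarrow H_2(M)\longrightarrow\Z\longrightarrow H_1(V)\longrightarrow H_1(M)\longrightarrow0,
\end{equation}
where $1\in\Z$ is sent to the class of $\{x\}\times S^1$.

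\begin{Lemma}\label{lemma_skew}
Suppose that $\Theta(a)$ and $\Theta(a')$ are rationally homologous in $V$ to classes $x,x'\in H_2(F;\Q)$. Then $a\cdot x'+a'\cdot x=0$.
\end{Lemma}
\begin{proof}
The classes $a\times S^1-x$ and $a'\times S^1-x'$ of $\partial V$ bound in $V$, so their intersection number vanishes. This number is $\pm(a\cdot x'+a'\cdot x)$.
\end{proof}

A loop $\ell$ of diffeomorphisms of $F$, based at the identity, sweeps each $1$--cycle into a $2$--cycle. This defines a map $\theta_\ell:H_1(F)\to H_2(F)$, which is additive in $\ell$. Changing the identification of $\partial V$ by $\ell$ adds $\theta_\ell$ to $\Theta$. For the bundle over $S^2$ with clutching loop $\ell$, we have $V=F\times D^2$ and $\Theta=\theta_\ell$. In particular, $\theta_\ell$ is skew-symmetric.

\begin{Lemma}\label{lemma_bundle}
Let $k_1,\dots,k_m$ be positive integers, let $b\geq0$ and $r=2m+b$, and let $\xi$ be an oriented vector bundle of rank $3$ over $S^2$. There is a bundle $E\to S^2$ with fiber $F_r$, which has a section with normal bundle $\xi$, and whose clutching loop $\ell$ satisfies
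\[\coker\theta_\ell\simeq\Z^b\oplus\bigoplus_{i=1}^m(\Z/k_i)^2.\]
\end{Lemma}
\begin{proof}
Place points $p_1,q_1,\dots,p_r,q_r$ on the vertical axis of $\R^3\subset S^3$, with $p_i$ and $q_i$ adjacent. For $i\leq m$, let $\Omega_i$ be the round sphere centered at $p_{2i-1}$ and passing through $p_{2i}$. We arrange that these spheres bound disjoint balls, which contain none of the other points. Now let $p_{2i}$ depend on $y\in S^2$, through a map $S^2\to\Omega_i$ of degree $k_i$ which takes the initial value on the southern hemisphere. The other points stay fixed. We obtain $2r$ disjoint sections of $S^2\times S^3\to S^2$.

In each fiber, remove the open balls of small radius $\epsilon$ around these points. Identify $p_i+\epsilon v$ with $q_i+\epsilon\bar v$, where $v$ is a unit vector and $\bar v$ is its reflection in the horizontal plane. The result is a bundle $E$ with fiber $F_r$. The point at infinity gives a section $\sigma$, with trivial normal bundle.

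Before the identification, $H_2$ is generated by $\sigma$ and by the boundary spheres $\omega(p)$ of a fiber, with the single relation $\sum_p\omega(p)=0$. A constant push-off of a section $p$ has class $\sigma+\sum_{p'\neq p}d(p,p')\,\omega(p')$, where $d(p,p')$ is the degree of $(p-p')/|p-p'|$. The only non-zero degrees are $d(p_{2i},p_{2i-1})=k_i$ and $d(p_{2i-1},p_{2i})=-k_i$. The identification equates $\omega(q_i)$ with $-\omega(p_i)$, and the push-off of $p_i$ with that of $q_i$. So $H_2(E)$ is generated by $\sigma$ and the $\omega(p_i)$, with relations $k_i\,\omega(p_{2i-1})=k_i\,\omega(p_{2i})=0$. By \eqref{eq_wang}, this proves the lemma for trivial $\xi$.

Over the southern hemisphere, the rotations about the vertical axis act on the fiber and fix the point at infinity. Composing the clutching loop with this loop of rotations makes the normal bundle of $\sigma$ non-trivial. It does not change $\theta_\ell$, because $H_1(F_r)$ is generated by circles of fixed points, namely the segments of the axis between $p_i$ and $q_i$.
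\end{proof}

\section{Singular fibrations}\label{sec_singular}
\subsection{Structure of a singular fibration}
\begin{Definition}
A \emph{singular fibration} of a closed connected oriented $5$--manifold $M$ is a map $f:M\to S^2$ whose critical set $C$ is finite.
\end{Definition}

\begin{Lemma}\label{lemma_connected}
Every fiber of a singular fibration contains a regular point, and the regular fibers are connected.
\end{Lemma}
\begin{proof}
The set $f(M)\setminus f(C)$ is non-empty, open and closed in $S^2\setminus f(C)$, so $f$ is onto. Over $S^2\setminus f(C)$, the map $f$ is a fiber bundle. Its total space is connected, as it is the complement of a closed submanifold of codimension $2$ in $M\setminus C$.

Let $D$ be a small open disk around a critical value $v$, and let $U$ be a component of $f^{-1}(D\setminus\{v\})$. Suppose that $\overline U\cap f^{-1}(v)\subset C$. For $c$ in this set and $B$ a small ball around $c$, the set $U\cap(B\setminus\{c\})$ is open and closed in $B\setminus\{c\}$, so $B\setminus\{c\}\subset U$. By compactness, the preimage in $U$ of a small circle around $v$ lies in the union of these punctured balls. It contains a loop which covers the circle with non-zero degree. But this loop is null-homotopic in some $B\setminus\{c\}$, hence in $U$, which is a contradiction.

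So $\overline U$ contains a regular point of $f^{-1}(v)$. A local section through this point gives a loop in $U$ which covers a small circle around $v$ once. Hence the monodromy around $v$ preserves each component of the regular fiber. These monodromies generate a group which is transitive on the components, so there is only one component.
\end{proof}

We keep the following notations throughout this section. Let $v_1,\dots,v_n$ be the critical values. For each $k$, let $B_k$ be a union of small disjoint closed balls around the critical points of $f^{-1}(v_k)$. By Sard's theorem, we can take $\partial B_k$ transverse to $f^{-1}(v_k)$. By Lemma \ref{lemma_connected}, we can take $R_k=f^{-1}(v_k)\setminus\Int B_k$ non-empty. If $D_k$ is a small enough closed disk around $v_k$, Ehresmann's theorem gives
\[f^{-1}(D_k)=\N_k\cup(R_k\times D_k),\qquad\text{where } \N_k=f^{-1}(D_k)\cap B_k.\]
Using disjoint arcs from a base point to the circles $\partial D_k$, we identify a fiber over each circle with a fixed regular fiber $F$. Then $F=P_k\cup R_k$, with $P_k\subset\N_k$, and the monodromy $\phi_k$ around $v_k$ is the identity on $R_k$. The $\N_k$ need not be balls, but their inclusions in $M$ are null-homotopic. If $f$ has no critical point, we let $v_1$ be any value and take $B_1=\emptyset$.

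Note that $TM|_F=TF\oplus\R^2$ is trivial, so $w_2(M)$ restricts to zero on $F$.

\begin{Proposition}\label{prop_lower}
Let $f$ be a singular fibration of a simply connected manifold $M$.
\begin{enumerate}
\item If $f$ has no critical point, then $H_2(M)\simeq\Z$.
\item If $f$ has at most one critical value, then $M$ is spin$^c$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For the first statement, we use \eqref{eq_wang} with $V=F\times D^2$. It shows that $H_1(F)$ is cyclic. If $H_1(F)$ is finite, then $H_2(F)=0$ and $H_2(M)\simeq\Z$. Otherwise, $\Z\to H_1(F)$ is an isomorphism and $\Theta=0$ by Lemma \ref{lemma_skew}. Then $H_2(M)\simeq H_2(F)\simeq\Z$.

For the second statement, let $X$ be the union of $f^{-1}(S^2\setminus\Int D_1)\simeq F\times D^2$ and $R_1\times D_1$. The group $H_2(X,F\times D^2)\simeq H_0(R_1)$ is free, so the torsion of $H_2(X)$ comes from $H_2(F)$. Now $X$ contains $M\setminus\Int B_1$, which has the same $H_2$ as $M$. Hence the torsion of $H_2(M)$ comes from $H_2(F)$, and $w_2$ vanishes on it.
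\end{proof}

\subsection{Rational homology spheres}
\begin{Theorem}\label{thm_obstruction}
Let $M$ be a closed connected $5$--manifold such that $H_1(M)=0$ and $H_2(M)$ is finite. If $M$ admits a singular fibration, then $H_2(M)=0$.
\end{Theorem}

Until the end of the section, $M$ is as in the theorem, $f$ is a singular fibration of $M$, and $\Bbbk$ is a field. We have $H_3(M)\simeq H^2(M)=0$. So $f$ lifts to a map $\hat f:M\to S^3$ through the Hopf fibration.

Let $Z=S^2\setminus\bigcup_k\Int D_k$ and $M_Z=f^{-1}(Z)$. The preimage $Y$ of $Z$ in $S^3$ is the exterior of a link of $n$ Hopf fibers. We trivialize it as $Z\times S^1$, and write $\hat f=(f,u)$ on $M_Z$. The map $u$ defines an infinite cyclic cover $\widetilde M_Z$ of $M_Z$, with deck transformation $\tau$. It restricts to a cover $\widetilde F$ of $F$, classified by some $t\in H^1(F)$. The map $M_Z\to Y$ is homotopy equivalent, over $Y$, to the fiber bundle
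\begin{equation}\label{eq_bundle}
\widetilde F\longrightarrow\widetilde M_Z\times_{\Z}\R\longrightarrow Z\times S^1=Y.
\end{equation}
Thus $\pi_1(Y)$ acts on the homology of $\widetilde F$, by maps which commute with $\tau$, and a Hopf fiber acts as $\tau^{\pm1}$.

The group $\pi_1(Y)$ is normally generated by the meridians $\mu_k$ of the link. To describe their action, trivialize the Hopf fibration over a disk containing $D_k$ and $f(B_k)$. In this trivialization, $\hat f=(f,u_k)$, the meridian is $\partial D_k\times\{1\}$, and $u_k$ also represents $t$ on $F$. We note two facts.
\begin{itemize}
\item The map $u_k$ is defined on $B_k$, so $t$ vanishes on $P_k$.
\item The restriction of \eqref{eq_bundle} over $\mu_k$ is the cover of $f^{-1}(\partial D_k)$ defined by $u_k$. As $u_k$ is defined on $R_k\times D_k$, this cover contains the product $\widetilde R_k\times\partial D_k$, where $\widetilde R_k$ is the preimage of $R_k$ in $\widetilde F$. So $\mu_k$ acts by a lift $\tilde\phi_k$ of $\phi_k$ which is the identity on $\widetilde R_k$.
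\end{itemize}

\begin{Lemma}\label{lemma_cover}
The cover $\widetilde F$ is connected. For each $k$, there is a closed surface $\Sigma_k\subset\widetilde R_k$ such that $H_1(\Sigma_k;\Bbbk)\to H_1(\widetilde F;\Bbbk)$ is onto and $[\Sigma_k]$ is a basis of $H_2(\widetilde F;\Bbbk)$. The group $\pi_1(Y)$ acts trivially on $H_1(\widetilde F;\Bbbk)$.
\end{Lemma}
\begin{proof}
Each $\tilde\phi_k$ fixes a point in every component of $\widetilde F$. So $\pi_1(Y)$, and in particular $\tau$, preserves every component. As $F$ is connected, $\widetilde F$ is connected, and $t$ is primitive.

Fix $k$. Represent $t$ by a map $F\to\R/\Z$ which is constant near $P_k$, and lift it to $h:\widetilde F\to\R$ with $h\circ\tau=h+1$. Choose a regular value $c$ which is not taken on the preimage of $P_k$. Set $\Sigma_k=h^{-1}(c)$, $\widetilde F_+=\{h\geq c\}$ and $\widetilde F_-=\{h\leq c\}$. Each component of the preimage of $P_k$ has non-empty boundary, on which $\tilde\phi_k$ is the identity. So $\tilde\phi_k$ preserves these components, and $\tilde\phi_k(\widetilde F_+)=\widetilde F_+$.

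Let $\mathcal A=H_1(\widetilde F;\Bbbk)$, a finitely generated $\Bbbk[\tau^{\pm1}]$--module, and let $\rho$ be its rank. The image $L_+$ of $H_1(\widetilde F_+;\Bbbk)$ in $\mathcal A$ is a finitely generated $\Bbbk[\tau]$--module which generates $\mathcal A$. It gives a $\Bbbk[\tau]$--lattice in the $\rho$--dimensional space $\mathcal A\otimes\Bbbk(\tau)$. Since $\tilde\phi_k$ maps this lattice onto itself, its determinant is a unit of $\Bbbk[\tau]$, that is, a constant. This holds for every $k$, so every element of $\pi_1(Y)$ has constant determinant. But the determinant of $\tau$ is $\tau^\rho$. Therefore $\rho=0$, and $\mathcal A$ is finite-dimensional over $\Bbbk$.

The inclusion $\tau L_+\subset L_+$ is then an equality, so $L_+=\mathcal A$. In the same way, $H_1(\widetilde F_-;\Bbbk)\to\mathcal A$ is onto. By the Mayer--Vietoris sequence, $H_1(\Sigma_k;\Bbbk)\to\mathcal A$ is onto. As $\tilde\phi_k$ is the identity on $\Sigma_k$, it acts trivially on $\mathcal A$. Hence so does $\pi_1(Y)$.

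Since $\chi(F)=0$, the module $H_2(\widetilde F;\Bbbk)$ also has rank zero, so $H_*(\widetilde F;\Bbbk)$ is finite-dimensional. By Milnor's duality theorem \cite[\S4]{Mil68}, it then satisfies Poincar\'e duality in dimension $2$, and $H_2(\widetilde F;\Bbbk)\simeq\Bbbk$. The class $[\Sigma_k]$ is non-zero, as it projects to the dual of the primitive class $t$.
\end{proof}

\begin{Remark}
The degree of the determinant measures the flow of homology from one end of $\widetilde F$ to the other. It is an analogue of the index of a one-dimensional quantum walk \cite{GNVW12}.
\end{Remark}

\begin{Lemma}\label{lemma_small}
The image of $H_2(F;\Bbbk)\to H_2(M;\Bbbk)$ has dimension at most $1$.
\end{Lemma}
\begin{proof}
We use coefficients in $\Bbbk$. The Serre spectral sequence of \eqref{eq_bundle} gives a filtration $\mathcal F_0\subset\mathcal F_1\subset H_2(M_Z)$. Here $\mathcal F_0$ is the image of $H_2(\widetilde F)$, and $\mathcal F_1$ is the kernel of $H_2(M_Z)\to H_2(Y)$. As $\hat f(F)$ lies in a circle, the image of $H_2(F)$ lies in $\mathcal F_1$.

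By Lemma \ref{lemma_cover}, $\mathcal F_0$ has dimension at most $1$, and $\mathcal F_1/\mathcal F_0$ is a quotient of $H_1(Y)\otimes H_1(\widetilde F)$. This product is spanned by the elements $\mu_k\otimes a$, with $a$ a cycle in $\Sigma_k$. Such an element is represented by the projection of $a\times\partial D_k$ to $R_k\times\partial D_k$, which bounds in $R_k\times D_k\subset M$. So $\mathcal F_1$ and $\mathcal F_0$ have the same image in $H_2(M)$.
\end{proof}

\begin{Lemma}\label{lemma_onto}
For every prime $p$, the restriction $H^2(M;\F_p)\to H^2(F;\F_p)$ is injective.
\end{Lemma}
\begin{proof}
Let $V$ be the exterior of $F$ in $M$. By duality, we have to show that $H_3(V;\F_p)\to H_3(M;\F_p)$ is zero. The space $V$ is homotopy equivalent to the union of $F$ and the $\N_k$, glued along the $P_k$. As each $\N_k\to M$ is null-homotopic, the inclusion of $V$ factors up to homotopy through the space $W$ obtained from $F$ by attaching a cone on each $P_k$. We claim that the dimension of $H_3(W;\Bbbk)$ does not depend on the field $\Bbbk$.

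No component of $P_k$ is closed, so we have an exact sequence
\[0\longrightarrow H_3(F;\Bbbk)\longrightarrow H_3(W;\Bbbk)\longrightarrow\bigoplus_kH_2(P_k;\Bbbk)\longrightarrow H_2(F;\Bbbk).\]
By duality, $H_2(P_k;\Bbbk)\simeq H^1(F,R_k;\Bbbk)$. Hence the kernel of $H_2(P_k;\Bbbk)\to H_2(F;\Bbbk)$ is the reduced group $\widetilde H^0(R_k;\Bbbk)$, whose dimension is independent of $\Bbbk$. Let $I_k$ be the image of this map. Since $t$ vanishes on $P_k$, every class $z\in H_2(P_k;\Bbbk)$ lifts to a class $\lambda[\Sigma_k]$ of $\widetilde F$. So $I_k$ is contained in the line spanned by the dual of $t$. There are two cases.
\begin{itemize}
\item The integral class $t$ vanishes on $R_k$. Then it comes from $H^1(F,R_k)$, and $I_k$ is the whole line.
\item Some loop of $R_k$ has non-zero integral pairing with $t$. Then its iterates lift to a proper line in $\widetilde R_k$, along which $h$ runs from $-\infty$ to $+\infty$. This line has intersection number $\pm1$ with $\Sigma_k$ and misses the lift of $z$. So $\lambda=0$, and $I_k=0$.
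\end{itemize}
This alternative does not depend on $\Bbbk$, which proves the claim.

By the claim and the universal coefficient theorem, every class in $H_3(W;\F_p)$ is the reduction of an integral class. Its image in $M$ vanishes, because $H_3(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obstruction}]
By Lemmas \ref{lemma_small} and \ref{lemma_onto}, the dimension of $H_2(M;\F_p)$ is at most $1$ for every $p$. By Lemma \ref{lemma_onto} again, $w_2(M)=0$. For a closed oriented $5$--manifold with $w_2w_3=0$, the parity of $\sum_{i\leq2}\dim H_i(M;\Bbbk)$ is independent of the field \cite{LMP69}. Comparing $\F_p$ with $\Q$, we find that $\dim H_2(M;\F_p)$ is even. So it is zero for every $p$, and $H_2(M)=0$.
\end{proof}

\section{Combining singular fibers}\label{sec_combining}
\subsection{Conical blocks}
Let $P$ be a compact connected oriented $3$--manifold with non-empty boundary, and let $\phi$ be a diffeomorphism of $P$ which is the identity near $\partial P$. The open book $O(P,\phi)$ is the union of the mapping torus of $\phi$ with $\partial P\times D^2$. It projects to $D^2$, the mapping torus being sent to $\partial D^2$.

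\begin{Definition}
A \emph{block} with page $P$ and monodromy $\phi$ is a compact $5$--manifold with corners $\N$, with boundary $O(P,\phi)$, together with an extension $\N\to D^2$ of this projection. We require that the extension is a submersion near $\partial\N$, and that the preimage of $\partial D^2$ is the mapping torus. The block is \emph{conical} if $\N$ is a ball and the extension has at most one critical point, which lies over $0$.
\end{Definition}

The following cone construction is classical, see \cite{Loo71,FP18}.

\begin{Lemma}\label{lemma_cone}
Every identification of $O(P,\phi)$ with $\partial D^5$ extends to a structure of conical block on $D^5$.
\end{Lemma}
\begin{proof}
Choose $g:S^4\to\mathbb C$ such that $0$ is a regular value, $g^{-1}(0)$ is the binding, and $g/|g|$ is the fibration of the open book. Let $\alpha:[0,1]\to[0,1]$ be flat at $0$, with positive derivative elsewhere. The map $G(rx)=\alpha(r)g(x)$ is smooth on $D^5$, and it is a submersion away from the origin. For small $\epsilon$, the set $\{|G|\leq\epsilon\}$ is a star-shaped ball with corners, whose boundary projects radially onto $O(P,\phi)$. It is the required block.
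\end{proof}

\begin{Lemma}\label{lemma_push}
Suppose that $O(A,\psi)\simeq S^1\times S^3$, and let $c$ be a loop in $A$ which generates the fundamental group of the open book. Let $\beta\subset\Int A$ be a small ball in a collar on which $\psi$ is the identity, and set $P=A\setminus\Int\beta$. Let $\phi$ be a diffeomorphism of $A$, equal to the identity near $\beta\cup\partial A$, and obtained from $\psi$ by an isotopy relative to $\partial A$ which drags $\beta$ along $c$. Then $O(P,\phi)\simeq S^4$.
\end{Lemma}
\begin{proof}
The isotopy identifies $O(A,\phi)$ with $S^1\times S^3$. The subset $\beta\times S^1$ of $O(A,\phi)$ is a tubular neighborhood of a circle, and $O(P,\phi)$ is the result of surgery on this circle. The circle is homotopic to the product of $c^{\pm1}$ with a meridian of the binding, which is null-homotopic. So it is isotopic to $S^1\times\{x\}$, and the surgery gives $S^4$ for both framings.
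\end{proof}

In this situation, let $\N$ be a conical block with page $P$ and monodromy $\phi$. Then $\widehat\N=\N\cup(\beta\times D^2)$ is a block with page $A$, and the isotopy lets us take $\psi$ as its monodromy. It is a ball with a $3$--handle attached, so it has the homotopy type of $S^3$.

\begin{Example}\label{ex_torus}
Take $A=S^1\times D^2$ and $\psi=\mathrm{Id}$. We obtain the page $P_\circ\simeq S^1\vee S^2$ of the spun Hopf link. We may compose its monodromy with the twist about a sphere parallel to $\partial\beta$: this amounts to rotating $\beta$ during the isotopy, so Lemma \ref{lemma_push} still applies.

Let $c$ be an embedded circle in the regular part of a fiber of a singular fibration. It has a neighborhood $A\times D^2$ on which the map is the projection. Replacing this neighborhood with $\widehat\N$ creates a conical block and kills $c$ in the fundamental group. We call this operation a \emph{surgery} on $c$.
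\end{Example}

\begin{Example}\label{ex_klein}
Consider the map $z_1z_2$ on the set $\{|z_1|^2+|z_2|^2\leq1,\ |z_1z_2|\leq\epsilon\}$. It is invariant under the exchange of $z_1$ and $z_2$. The mapping torus $\N'$ of this exchange is diffeomorphic to $S^1\times D^4$, and it is a block whose critical set is the core circle. Its page $A$ is the mapping torus of an orientation-preserving involution of an annulus which exchanges the boundary circles. Its monodromy $\psi$ is a Dehn twist in each annulus. Lemma \ref{lemma_push} gives a conical block, whose page and monodromy we denote by $P_K$ and $\kappa$. The manifold $A$ retracts onto a Klein bottle $K$, and
\[H_1(P_K)\simeq\Z\oplus\Z/2,\qquad H_2(P_K)=\Z[\partial\beta].\]

View $S^1\times S^2$ as the mapping torus of the rotation of angle $\pi$ about a horizontal axis. The mapping torus of an equatorial band is a copy of $A$. Taking connected sums away from it, we embed $A$ in $F_r$. Let $\gamma$ be the generator of $\pi_1(F_r)$ given by the first summand. Then the image of $\pi_1(P_K)$ is generated by $\gamma$, the map $H_2(P_K)\to H_2(F_r)$ is zero, and $K$ has intersection number $1$ modulo $2$ with $\gamma$.

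Extend $\kappa$ to $F_r$ by the identity. It is isotopic to $\psi$, relative to the complement of $A$. The map $\psi$ changes paths only by inserting equators, which are null-homotopic in $F_r$. So $\kappa$ acts trivially on $\pi_1(F_r,x)$ for every $x\notin A$.
\end{Example}

\begin{Lemma}\label{lemma_odd}
With the notations of Example \ref{ex_klein}, the manifold $U=\widehat\N\cup\big((F_r\setminus\Int A)\times D^2\big)$ contains a $2$--sphere on which $w_2$ is non-zero.
\end{Lemma}
\begin{proof}
Let $U'$ be defined in the same way, with $\N'$ in place of $\widehat\N$. A slice $\{x\}\times S^2$ of the first summand of $F_r$ determines a two-sided hypersurface of $U'$. This hypersurface is a Lefschetz fibration over $D^2$, with spherical regular fiber and one nodal fiber. The two components of the nodal fiber are spheres of self-intersection $-1$, so $w_2(U')$ is non-zero on each of them. By general position, we push one of them off the core circle of $\N'$, then off $\Int\N'$. It then lies in $U$ as well.
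\end{proof}

\subsection{Assembling blocks}\label{subsec_assembling}
Let $F$ be a closed connected oriented $3$--manifold. Let $P_1,\dots,P_n\subset F$ be the pages of conical blocks $\N_k$, whose monodromies $\phi_k$ we extend to $F$ by the identity. The pages may intersect. Each manifold $\N_k\cup\big((F\setminus\Int P_k)\times D^2\big)$ maps to a disk. Gluing these manifolds along neighborhoods of fibers, we obtain a manifold $V$ which maps to a disk with at most $n$ critical points, and whose boundary is the mapping torus of the product of the $\phi_k$.

Suppose that this product is isotopic to the identity. For any fiber-preserving identification $\partial V\simeq F\times S^1$, the manifold $M=V\cup(F\times D^2)$ has a singular fibration with at most $n$ critical points. The space $V$ is homotopy equivalent to $F$ with a cone attached on each $P_k$. So $\pi_1(V)$ is the quotient of $\pi_1(F)$ by the normal closure of the images of the $\pi_1(P_k)$, and we have an exact sequence
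\begin{equation}\label{eq_cones}
\begin{aligned}
0\to H_3(F)\to H_3(V)\to\bigoplus_kH_2(P_k)\to H_2(F)\to H_2(V)\\
\to\bigoplus_kH_1(P_k)\to H_1(F)\to H_1(V)\to0.
\end{aligned}
\end{equation}
We set $G=\coker\Theta$. By \eqref{eq_wang}, this is the image of $H_2(V)$ in $H_2(M)$. If $V$ is simply connected, then so is $M$, and $H_2(M)\simeq\Z\oplus G$.

\begin{Lemma}\label{lemma_G}
If $H_2(F)\to H_2(V)$ is zero, there is an exact sequence
\[0\to G\to H^3(V)\to H_1(F\times S^1)\to H_1(V).\]
\end{Lemma}
\begin{proof}
In this case, $G$ is the cokernel of $H_2(\partial V)\to H_2(V)$. We use the exact sequence of the pair $(V,\partial V)$ and the isomorphism $H_2(V,\partial V)\simeq H^3(V)$.
\end{proof}

\subsection{Merging critical points and adding summands}
We call a singular fibration \emph{conical} if, over a disk around each critical value, it is the union of disjoint conical blocks and of a product. A section of a conical singular fibration is understood to be disjoint from the blocks. The next lemma is the usual connected sum of fibered links \cite{Loo71}.

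\begin{Lemma}\label{lemma_merge}
A conical singular fibration with $n$ critical values can be replaced by one with at most $n$ critical points, on the same manifold.
\end{Lemma}
\begin{proof}
Consider the blocks over one critical value. As the fiber is connected, we can join their pages by tubes, following the pattern of a tree. The union of the blocks with the products of the tubes by $D^2$ is a ball, and its boundary is an open book. We redefine the map on this ball by Lemma \ref{lemma_cone}.
\end{proof}

\begin{Proposition}\label{prop_sum}
Let $Q$ be a closed simply connected $5$--manifold with a conical singular fibration which has $n$ critical values and admits a section. For every closed simply connected spin $5$--manifold $M_0$, we have $\varphi(Q\,\#\,M_0,S^2)\leq\max(n,1)$.
\end{Proposition}
\begin{proof}
Let $\sigma$ be the section. By Theorem \ref{thm_barden} and Lemma \ref{lemma_bundle}, there is a bundle $E\to S^2$ with fiber $F_r$ and a section $\sigma'$, with the same normal bundle as $\sigma$, such that $H_2(E)\simeq\Z\sigma'\oplus H_2(M_0)$. The second summand comes from the fiber, so $w_2$ vanishes on it. Remove tubular neighborhoods of $\sigma$ and $\sigma'$, and glue the two complements by a map covering the identity of $S^2$. We obtain a manifold $M'$ with a conical singular fibration.

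Its fundamental group is the free group $\pi_1(F_r)$. The meridian sphere of each section bounds a punctured fiber, so removing the section does not change $H_2$. By the Mayer--Vietoris sequence,
\[H_2(M')\simeq\big(H_2(Q)\oplus H_2(E)\big)/(\sigma-\sigma')\simeq H_2(Q)\oplus H_2(M_0),\]
and $w_2(M')$ corresponds to $w_2(Q)\oplus0$.

Choose a critical value, or any value if $n=0$. In the part of its fiber which comes from $E$, choose $r$ disjoint circles representing a basis of $\pi_1(F_r)$. Perform the surgery of Example \ref{ex_torus} on each of them. The result $M''$ is simply connected. Removing the circles does not change $H_2$. Gluing the blocks $\widehat\N$ does not change it either, since they are homotopy $3$--spheres and the circles are independent in $H_1(M')$. So $M''\simeq Q\,\#\,M_0$ by Theorem \ref{thm_barden}. We conclude with Lemma \ref{lemma_merge}.
\end{proof}

\section{Existence of optimal maps}\label{sec_existence}
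\begin{Theorem}\label{thm_main}
Let $M$ be a closed simply connected $5$--manifold. If $H_2(M)\simeq\Z$, then $\varphi(M,S^2)=0$. If $H_2(M)$ is finite and non-trivial, then $\varphi(M,S^2)=\infty$. In all other cases, $\varphi(M,S^2)$ is $1$ if $M$ is spin$^c$, and $2$ if it is not.
\end{Theorem}

The proof requires three constructions. The first two have fiber $S^1\times S^2$ and use the following embedding. The page $P_\circ$ is $S^2\times[0,1]$ with a $1$--handle attached to one boundary component. We embed it in $S^1\times S^2$ as a neighborhood of $S=\{x\}\times S^2$, together with a small $1$--handle. Then $H_2(P_\circ)\to H_2(S^1\times S^2)$ is an isomorphism, and $H_1(P_\circ)\to H_1(S^1\times S^2)$ is zero.

The monodromy of $P_\circ$ is supported in a simply connected region, so it acts trivially on the fundamental group. By Theorem \ref{thm_laudenbach}, it is isotopic to the identity or to the twist about $S$. By Example \ref{ex_torus}, we are free to choose which.

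\begin{Lemma}\label{lemma_sphere}
The sphere $S^5$ has a singular fibration with at most one critical point.
\end{Lemma}
\begin{proof}
We apply Subsection \ref{subsec_assembling} to $F=S^1\times S^2$ and the single page $P_\circ$, with monodromy isotopic to the identity. Then $\pi_1(V)=\pi_1(F)\simeq\Z$. By \eqref{eq_cones}, the map $H_2(F)\to H_2(V)$ is zero, and $H_2(V)\simeq H_3(V)\simeq\Z$. So $H^3(V)\simeq\Z$. The kernel of $H_1(F\times S^1)\to H_1(V)$ is infinite cyclic, hence $G=0$ by Lemma \ref{lemma_G}.

We modify the identification of $\partial V$ by a multiple of the loop of rotations of the first factor of $F$, so that the circle $\{x\}\times S^1$ generates $\pi_1(V)$. Then $M$ is simply connected, and $H_2(M)=0$ by \eqref{eq_wang}. Thus $M\simeq S^5$.
\end{proof}

\begin{Lemma}\label{lemma_wu}
The manifold $X_{-1}\,\#\,(S^2\times S^3)$ has a conical singular fibration with at most two critical values, which admits a section.
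\end{Lemma}
\begin{proof}
We take $F=S^1\times S^2$, with the pages $P_K$ and $P_\circ$. By Example \ref{ex_klein} and Theorem \ref{thm_laudenbach}, $\kappa$ is isotopic to the identity or to the twist about $S$. We choose the monodromy of $P_\circ$ in the same isotopy class, so that the product is isotopic to the identity.

The manifold $V$ is simply connected. By \eqref{eq_cones}, the map $H_2(F)\to H_2(V)$ is zero, and
\[H_2(V)\simeq\Z\oplus\Z/2,\qquad H_3(V)\simeq\Z^2.\]
So $H^3(V)\simeq\Z^2\oplus\Z/2$. By Lemma \ref{lemma_G}, $G$ is the kernel of a surjection from this group onto $\Z^2$. Hence $G\simeq\Z/2$, for any identification of $\partial V$. By Remark \ref{rmk_barden}, $M\simeq X_{-1}\,\#\,(S^2\times S^3)$.

A point of $F$ outside the supports of the two monodromies gives a section of $V$ over the disk. Its boundary defines a loop in $F$. We modify the identification of $\partial V$ by rotations of the first factor of $F$, so that this loop is null-homotopic. The section then extends over $S^2$.
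\end{proof}

\begin{Lemma}\label{lemma_xj}
For $0<j<\infty$, the manifold $X_j\,\#\,(S^2\times S^3)$ has a conical singular fibration with at most two critical values, which admits a section.
\end{Lemma}
\begin{proof}
We take $F=F_2$. Let $\gamma$ and $\delta$ be the generators of $\pi_1(F)$ given by the two summands, and let $\gamma^*\in H^1(F;\Z/2)$ take the value $1$ on $\gamma$ and $0$ on $\delta$. By Theorem \ref{thm_laudenbach}, some orientation-preserving diffeomorphism $\chi$ induces $\gamma\mapsto\gamma\delta$, $\delta\mapsto\delta$. It fixes $\gamma^*$. We use the pages $P_1=P_K$ and $P_2=\chi(P_K)$, with monodromies $\kappa$ and $\chi\kappa\chi^{-1}$.

The map $\kappa$ acts trivially on $\pi_1(F)$, and it is the identity near a loop representing $\delta$. So its class in $H^1(F;\Z/2)$, given by Theorem \ref{thm_laudenbach}, is $0$ or $\gamma^*$. The class of $\chi\kappa\chi^{-1}$ is the same, hence the product of the two monodromies is isotopic to the identity. The manifold $V$ is simply connected, because $\gamma$ and $\gamma\delta$ generate $\pi_1(F)$.

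We first check that there is a section, for any identification of $\partial V$. Taking the band in Example \ref{ex_klein} thin enough, we find a point $x$ outside $A\cup\chi(A)$. It gives a section of $V$ over the disk, whose boundary defines a loop in $F$. Conjugation by this loop is the action of the product of the monodromies on $\pi_1(F,x)$, which is trivial. The free group $\pi_1(F)$ has trivial center, so the loop is null-homotopic and the section extends.

Now we compute $G$. By \eqref{eq_cones}, the map $H_2(F)\to H_2(V)$ is injective, with cokernel $(\Z/2)^2$. So $\Theta$ can be seen as a map $H_1(F)\to H_2(F;\Q)$. By Lemma \ref{lemma_skew}, its matrix in dual bases is
\[\lambda J,\qquad\text{with }\lambda\in\Q\text{ and } J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
If $\lambda\neq0$, then $G$ is finite, of order $4\lambda^2$. In particular, $2\lambda$ is an integer. Lemma \ref{lemma_bundle}, with $m=k_1=1$ and $b=0$, gives a loop $\ell$ such that $\theta_\ell$ is skew-symmetric and onto, hence equal to $\pm J$. So we can add any integer to $\lambda$ by changing the identification of $\partial V$.

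By Lemma \ref{lemma_odd}, $w_2(M)$ is non-zero on $G$, for any identification. So $G\neq0$, and $\lambda$ cannot take the value $1/2$. Therefore $\lambda$ is an integer, and we arrange that $\lambda=2^{j-1}$. Then $G$ has order $4^j$. As this is a square, Theorem \ref{thm_barden} gives $G\simeq T\oplus T$ for some $2$--group $T$.

Finally, consider \eqref{eq_cones} with coefficients in $\F_2$. The class of the Klein bottle is non-zero in $H_2(F;\F_2)$, so the image of $H_2(F;\F_2)$ in $H_2(V;\F_2)$ has dimension at most $1$. The kernel of $H_1(P_1;\F_2)\oplus H_1(P_2;\F_2)\to H_1(F;\F_2)$ has dimension $2$. So $H_2(V;\F_2)$, and therefore $G\otimes\F_2$, has dimension at most $3$. It follows that $T$ is cyclic, and $G\simeq(\Z/2^j)^2$. By Remark \ref{rmk_barden}, $M\simeq X_j\,\#\,(S^2\times S^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $H_2(M)\simeq\Z$, then $M$ is an $S^3$--bundle over $S^2$, and $\varphi(M,S^2)=0$. If $H_2(M)$ is finite and non-trivial, then $\varphi(M,S^2)=\infty$ by Theorem \ref{thm_obstruction}. In the other cases, Proposition \ref{prop_lower} gives $\varphi(M,S^2)\geq1$, and $\varphi(M,S^2)\geq2$ if $M$ is not spin$^c$.

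These bounds are attained. If $H_2(M)=0$, this is Lemma \ref{lemma_sphere}. If $H_2(M)$ is infinite, write $M=Q\,\#\,M_0$ as in Remark \ref{rmk_barden}. When $M$ is spin$^c$, we apply Proposition \ref{prop_sum} to the bundle projection of $Q$, which has a section. When it is not, we apply this proposition to the singular fibration of Lemma \ref{lemma_wu} or Lemma \ref{lemma_xj}.
\end{proof}

\section{More examples}\label{sec_more}
\subsection{Other target surfaces}
\begin{Coro}
Let $M$ be a closed simply connected $5$--manifold and $N$ a closed connected surface. Then $\varphi(M,N)$ is given by Theorem \ref{thm_main} if $N$ is $S^2$ or $\R P^2$, and it is infinite otherwise.
\end{Coro}
\begin{proof}
Every map $M\to N$ lifts to the universal cover of $N$, with the same critical points. If there are finitely many of them, the lift is onto, as in the proof of Lemma \ref{lemma_connected}. So the universal cover is compact.
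\end{proof}

\subsection{Other fundamental groups}
\begin{Example}
Every finitely presented group is the fundamental group of a closed $5$--manifold $M$ with $\varphi(M,S^2)\leq1$. Indeed, take a presentation with $r$ generators, and represent the relators by disjoint circles in one fiber of $F_r\times S^2\to S^2$. Perform the surgery of Example \ref{ex_torus} on each circle, then merge the critical points by Lemma \ref{lemma_merge}.
\end{Example}

\begin{thebibliography}{GNVW12}
\bibitem[AF04]{AF04} D. Andrica and L. Funar, \emph{On smooth maps with finitely many critical points}, J. London Math. Soc. (2) 69 (2004), 783--800.
\bibitem[AF06]{AF06} D. Andrica and L. Funar, \emph{Addendum: On smooth maps with finitely many critical points}, J. London Math. Soc. (2) 73 (2006), 231--236.
\bibitem[AFK09]{AFK09} D. Andrica, L. Funar and E. Kudryavtseva, \emph{On the minimal number of critical points of smooth maps between closed manifolds}, Russ. J. Math. Phys. 16 (2009), 363--370.
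\bibitem[Bar65]{Bar65} D. Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2) 82 (1965), 365--385.
\bibitem[BBP23]{BBP23} T. Brendle, N. Broaddus and A. Putman, \emph{The mapping class group of connect sums of $S^2\times S^1$}, Trans. Amer. Math. Soc. 376 (2023), 2557--2572.
\bibitem[CT72]{CT72} P. T. Church and J. G. Timourian, \emph{Differentiable maps with $0$--dimensional critical set, I}, Pacific J. Math. 41 (1972), 615--630.
\bibitem[Fun11]{Fun11} L. Funar, \emph{Global classification of isolated singularities in dimensions $(4,3)$ and $(8,5)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011), 819--861.
\bibitem[Fun23]{Fun23} L. Funar, \emph{Singular fibrations over surfaces}, in Essays in Geometry, EMS Press, 2023.
\bibitem[FP18]{FP18} L. Funar and C. Pintea, \emph{Manifolds which admit maps with finitely many critical points into spheres of small dimensions}, Michigan Math. J. 67 (2018), 585--615.
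\bibitem[FPZ10]{FPZ10} L. Funar, C. Pintea and P. Zhang, \emph{Examples of smooth maps with finitely many critical points in dimensions $(4,3)$, $(8,5)$ and $(16,9)$}, Proc. Amer. Math. Soc. 138 (2010), 355--365.
\bibitem[GNVW12]{GNVW12} D. Gross, V. Nesme, H. Vogts and R. F. Werner, \emph{Index theory of one dimensional quantum walks and cellular automata}, Comm. Math. Phys. 310 (2012), 419--454.
\bibitem[Lau74]{Lau74} F. Laudenbach, \emph{Topologie de la dimension trois: homotopie et isotopie}, Ast\'erisque 12 (1974).
\bibitem[Loo71]{Loo71} E. Looijenga, \emph{A note on polynomial isolated singularities}, Indag. Math. 33 (1971), 418--421.
\bibitem[LMP69]{LMP69} G. Lusztig, J. Milnor and F. P. Peterson, \emph{Semi-characteristics and cobordism}, Topology 8 (1969), 357--359.
\bibitem[Mil68]{Mil68} J. Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.
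\bibitem[Sma62]{Sma62} S. Smale, \emph{On the structure of $5$--manifolds}, Ann. of Math. (2) 75 (1962), 38--46.
\end{thebibliography}
\end{document}
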